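\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\bf Rational approximation of non-rigid weights and Demonet's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 16G10, 16G60, 11J13.}
\footnote{\emph{Keywords and phrases}: $g$-vector fan, general presentations, $E$-invariant, TF equivalence, bricks, Diophantine approximation.}

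\begin{abstract}
Demonet's conjecture predicts that a finite-dimensional algebra has finitely many bricks as soon as its $g$-vector fan contains every lattice point. We show that, for an $E$-tame algebra with any number $n$ of simple modules, sufficiently good integral approximations to a weight outside the fan lie outside the fan as well. Consequently, the conjecture holds for every algebra which has, outside its fan, a TF equivalence class of codimension at most one in its rational hull. We also show that the normal vector of a codimension one class of an $E$-tame algebra has rational rank at most two, and that an algebra has finitely many bricks if and only if its $E$-invariant vanishes along the diagonal to an order greater than $2-2/n$. The conjecture itself is not settled here for $n\geq 3$.
\end{abstract}

\section{Introduction}

We fix an algebraically closed field $k$ and a basic finite-dimensional $k$-algebra $\Lambda$, with indecomposable projective modules $P_1,\ldots,P_n$, where $n\geq2$. All modules are finite-dimensional left modules, and $\hom(X,Y)$ stands for $\dim_k\Hom_\Lambda(X,Y)$.

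Let $K$ be the free abelian group with basis $[P_1],\ldots,[P_n]$. The elements of $K_\RR=K\otimes\RR$ are called \emph{weights}, and those of $K$ \emph{lattice points}. A weight $\theta=\sum\theta_i[P_i]$ is evaluated on a module $X$, or on its dimension vector, by $\theta(X)=\sum\theta_i\hom(P_i,X)$. Distances are measured with the norm $|\theta|=\max|\theta_i|$, so that $|\theta(X)|\leq|\theta|\dim_kX$. For $\theta\neq0$, we write $\widehat\theta=\theta/|\theta|$.

The following notions come from \cite{AIR}, \cite{DF} and \cite{AI}.

\begin{definition}\label{D: E}
Write $u\in K$ as $[P^0]-[P^{-1}]$, where the projective modules $P^0$ and $P^{-1}$ have no common non-zero summand, and set $H(u)=\Hom_\Lambda(P^{-1},P^0)$. We regard each $f\in H(u)$ as a complex in degrees $-1$ and $0$. For $u,v\in K$, the \emph{$E$-invariant} is
$$E(u,v)=\min\{\dim_k\Hom(f,g[1])\mid f\in H(u),\ g\in H(v)\},$$
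where morphisms are taken in the homotopy category.
\begin{enumerate}
\item A lattice point $u$ is \emph{tame} if $E(u,u)=0$, and \emph{wild} otherwise.
\item A two-term complex of projectives $f$ is \emph{presilting} if $\Hom(f,f[1])=0$. The classes of its indecomposable summands span a cone in $K_\RR$, and these cones form the \emph{$g$-vector fan}. A weight is \emph{rigid} if it lies in one of them.
\item The algebra $\Lambda$ is \emph{$E$-tame} if all lattice points are tame, and \emph{$E$-finite} if all lattice points are rigid.
\end{enumerate}
\end{definition}

Rigid lattice points are tame, so $E$-finite algebras are $E$-tame. Algebras of tame representation type are $E$-tame too, see \cite{PY} and \cite{AI}.

Recall that a \emph{brick} is a module with endomorphism algebra $k$. The algebra is \emph{brick-finite}, or \emph{$\tau$-tilting finite}, if it has only finitely many isoclasses of bricks. This happens precisely when every weight is rigid, see \cite{DIJ} and \cite[(4.7)]{A}. Demonet asked in \cite[Question 3.49]{De} whether it is enough to test lattice points. The statement that \emph{every $E$-finite algebra is brick-finite} is now called Demonet's conjecture, and the known cases are surveyed in \cite{MP1}.

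Mousavand and Paquette have shown in \cite[Theorem A]{MP2} that an algebra with a non-rigid lattice point has infinitely many non-isomorphic bricks of one dimension. So Demonet's conjecture implies the second brick-Brauer--Thrall conjecture, and what remains is to pass from a non-rigid real weight to a non-rigid lattice point. The route discussed in \cite[\S1]{MP2} requires $\tau$-rigid modules whose endomorphism algebras grow subquadratically. Here we impose no condition on endomorphism algebras. We use the arithmetic of the weight instead.

\begin{definition}\label{D: TF}
For a weight $\theta$, let $\cT_\theta$ (resp. $\overline{\cT}_\theta$) be the class of modules all of whose non-zero quotients $Z$ satisfy $\theta(Z)>0$ (resp. $\theta(Z)\geq0$). Let $\cF_\theta$ (resp. $\overline{\cF}_\theta$) be the class of modules all of whose non-zero submodules $Z$ satisfy $\theta(Z)<0$ (resp. $\theta(Z)\leq0$). Then $(\cT_\theta,\overline{\cF}_\theta)$ and $(\overline{\cT}_\theta,\cF_\theta)$ are torsion pairs, see \cite[(3.1)]{BKT}. As in \cite{A}, two weights are \emph{TF equivalent} if they determine the same two torsion pairs.

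We say that $\theta$ is \emph{flat along} a subspace $V\ni\theta$ if all weights in some neighbourhood of $\theta$ in $V$ are TF equivalent to $\theta$. The \emph{rational hull} of a subset of $K_\RR$ is the smallest subspace which contains it and is spanned by lattice points.
\end{definition}

Every non-zero weight is flat along the line which it spans. TF classes are convex, and a point in the relative interior of a class is flat along the span of that class. Yan and Zhu prove in \cite{YZ} that the closure of any TF class is a simplicial cone. Our results restrict the position of these cones with respect to the lattice. They are the following three statements.

\begin{theorem}\label{T: approx}
Let $\theta$ be a non-rigid weight which is flat along $V$. Assume that $\theta$ lies in an open convex cone all of whose lattice points are tame. Let $(u_j)$ be a sequence of lattice points such that
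$$|u_j|\to\infty,\qquad \widehat u_j\to\widehat\theta,\qquad \sup_j\,|u_j|\,\dist(u_j,V)<\infty.$$
Then $u_j$ is non-rigid for all large $j$.
\end{theorem}

\begin{theorem}\label{T: classes}
Let $C$ be a TF class of non-rigid weights.
\begin{enumerate}
\item If $C$ has codimension at most one in its rational hull, then $\Lambda$ has a non-rigid lattice point. Hence $\Lambda$ has infinitely many non-isomorphic bricks of one dimension.
\item If $\Lambda$ is $E$-tame and $C$ spans a hyperplane $\sum\delta_i\theta_i=0$ of $K_\RR$, then the real numbers $\delta_1,\ldots,\delta_n$ span a $\QQ$-vector space of dimension at most two.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T: order}
The following statements are equivalent.
\begin{enumerate}
\item $\Lambda$ is brick-finite.
\item There is a constant $c$ such that $E(u,v)\leq c\,|u|\,|v|\,|\widehat u-\widehat v|^{2}$, for all non-zero $u,v\in K$.
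\item There are constants $c$ and $\alpha>2-2/n$ such that $E(u,v)\leq c\,|u|\,|v|\,|\widehat u-\widehat v|^{\alpha}$, for all non-zero $u,v\in K$.
\end{enumerate}
\end{theorem}

A version of (\ref{T: classes}) for classes of higher codimension is given in (\ref{P: kappa}). If $n=2$, the first item of (\ref{T: classes}) applies to every non-rigid class. If $n\geq3$, our results fall short of Demonet's conjecture, because a non-rigid class could be a single ray with no unusually good rational approximation. The remaining case is described in (\ref{R: what remains}).

The proofs rely on the extension of $E$ to a function $e(u,v)$ of two real weights, which is convex in each variable and vanishes on the diagonal. A rigid lattice point $u$ makes $e(u,-)$ and $e(-,u)$ vanish on a ball of radius comparable to $1/|u|$, while a nearby non-rigid weight prevents them from vanishing on a somewhat larger ball. After rescaling, these two facts contradict an elementary property of separately convex functions, which is proved in \S3.

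\section{General presentations of tame weights}

We set $d=\dim_k\Lambda$. A property holds for \emph{general} $f\in H(u)$ if it holds on a dense open subset of this affine space.

\begin{remark}\label{R: facts}
We will use the following known facts.
\begin{enumerate}
\item A two-term presilting complex has at most $n$ non-isomorphic indecomposable summands, and their classes are part of a basis of $K$. If its class is $u$, it is isomorphic in the homotopy category to an element of $H(u)$. See \cite[(2.5), (2.10), (3.2), (5.1)]{AIR}. Thus a lattice point $u$ is rigid iff some $f\in H(u)$ is presilting.
\item The cones of the $g$-vector fan meet along common faces, and there are finitely many of them iff $\Lambda$ is brick-finite, see \cite{DIJ}. The relative interior of each cone is a TF class, see \cite[(3.11)]{A}. In particular, a weight TF equivalent to a rigid weight is rigid.
\item For $f\in H(u)$, put $C_f=\Coker f$ and $K_f=\Ker\,\nu f$, where $\nu$ is the Nakayama functor. Both modules have dimension at most $d|u|$. The cokernel of $\Hom_\Lambda(f,X)$ is dual to $\Hom_\Lambda(X,K_f)$. Therefore, for any module $X$ and any $g\in H(v)$, we have
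\begin{equation}\label{E: AR}
u(X)=\hom(C_f,X)-\hom(X,K_f)
\end{equation}
and $\dim_k\Hom(f,g[1])=\hom(C_g,K_f)$. The last number is upper semicontinuous in $(f,g)$. See \cite{DF} and \cite{AI}.
\end{enumerate}
\end{remark}

The next lemma is the tame case of Fei's description of tropical $F$-polynomials in \cite{F}, see also \cite{AI}. We include a direct proof.

\begin{lemma}\label{L: Fei}
Let $u$ be a tame lattice point and $X$ a module. For general $f\in H(u)$, we have
$$\hom(C_f,X)=\max_{Z\subseteq X}u(Z)\quad\hbox{ and }\quad\hom(X,K_f)=\max_{Z\subseteq X}\,(-u(X/Z)).$$
\end{lemma}

\begin{proof}
By (\ref{E: AR}), the two formulas are equivalent. Moreover, for any $f$ and any submodule $Z$ of $X$, we have $u(Z)\leq\hom(C_f,Z)\leq\hom(C_f,X)$.

The pairs $(g,f)$ with $\Hom_\Lambda(C_g,K_f)=0$ form a non-empty open subset $\mathcal O$ of $H(u)\times H(u)$. Its first projection $\mathcal U$ is open and dense. Let $Z$ be the sum of the images of all morphisms $C_g\to X$ with $g\in\mathcal U$. Finitely many elements $g_1,\ldots,g_r\in\mathcal U$ suffice to obtain this sum. A general $f$ belongs to $\mathcal U$ and satisfies $(g_i,f)\in\mathcal O$ for all $i$. The first condition gives $\hom(C_f,Z)=\hom(C_f,X)$, and the second gives $\hom(Z,K_f)=0$. So $u(Z)=\hom(C_f,X)$.
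\end{proof}

\begin{definition}\label{D: pq}
Let $u\in K$. The set of those $f\in H(u)$ for which $C_f$ has a quotient with a given dimension vector is closed, because Grassmannians of submodules of $P^0$ are projective. The same holds for submodules of $K_f$. Only finitely many dimension vectors can occur. Hence, for general $f$, the set $D^+(u)$ of dimension vectors of quotients of $C_f$ and the set $D^-(u)$ of dimension vectors of submodules of $K_f$ do not depend on $f$. For $v\in K_\RR$, we define
$$p_u(v)=\max_{z\in D^+(u)}(-v(z))\quad\hbox{ and }\quad q_u(v)=\max_{z\in D^-(u)}v(z).$$
These functions are non-negative, convex and positively homogeneous, with Lipschitz constant $d|u|$.
\end{definition}

\begin{proposition}\label{P: e}
Let $\Omega\subseteq K_\RR$ be an open convex cone all of whose lattice points are tame. Then $E$ extends to a continuous function $e:\Omega\times\Omega\to[0,\infty)$ with the following properties.
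\begin{enumerate}
\item $e$ is convex and positively homogeneous in each variable, and $e(u,u)=0$ for all $u\in\Omega$.
\item The functions $e(u,-)$ and $e(-,u)$ have Lipschitz constant $d|u|$.
\item If $u\in\Omega$ is a lattice point, then $e(u,v)=q_u(v)$ and $e(v,u)=p_u(v)$, for all $v\in\Omega$.
\item Let $V$ be a subspace and $V_0\subseteq\Omega$ an open ball of $V$ whose points are pairwise TF equivalent. Then, for each $w\in\Omega$, the functions $e(w,-)$ and $e(-,w)$ are linear on $V_0$. Moreover, $e$ vanishes on $V_0\times V_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u,v\in\Omega$ be lattice points. The pairs $(f,g)\in H(u)\times H(v)$ with $\hom(C_g,K_f)=E(u,v)$ form a dense open set. Fix a general $f$, and apply (\ref{L: Fei}) to $v$ and $X=K_f$. We obtain $E(u,v)=q_u(v)$. Fixing a general $g$ instead, and applying (\ref{L: Fei}) to $u$ and $X=C_g$, we obtain $E(u,v)=p_v(u)$.

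These two formulas show that $E$ is homogeneous in each variable, so it extends to the rational points of $\Omega$. The extension satisfies the estimates in (2), so it extends further by continuity. Properties (1), (2) and (3) hold at rational points, and pass to the limit.

For (4), let $\cT$ be the common value of $\cT_\eta$ for $\eta\in V_0$, and let $tX$ be the $\cT$-torsion submodule of a module $X$. For $Z\subseteq X$ and $\eta\in V_0$, we have
$$\eta(Z)=\eta(Z\cap tX)+\eta((Z+tX)/tX)\leq\eta(tX),$$
because $tX\in\cT_\eta$ and $X/tX\in\overline{\cF}_\eta$. Thus, for any $u\in K$ and general $f\in H(u)$, we get $q_u(\eta)=\eta(tK_f)$ and $p_u(\eta)=-\eta(C_f/tC_f)$. These are linear in $\eta$. By (3), homogeneity and continuity, $e(w,-)$ and $e(-,w)$ are linear on $V_0$ for every $w\in\Omega$. If $w\in V_0$, the linear function $e(w,-)$ is non-negative on $V_0$ and vanishes at the interior point $w$, so it vanishes on $V_0$.
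\end{proof}

The integrality of dimension vectors enters through the next two lemmas.

\begin{lemma}\label{L: integrality}
Let $u$ be a non-zero tame lattice point.
\begin{enumerate}
\item If $u$ is not rigid, there is a non-zero $z\in D^+(u)$ with $u(z)=0$.
\item If $u$ is rigid, then $u(z)\geq1$ for all non-zero $z\in D^+(u)$, and $u(z)\leq-1$ for all non-zero $z\in D^-(u)$. Hence $p_u(v)=q_u(v)=0$ whenever $|v-u|\leq1/(d|u|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a general $f\in H(u)$. As in the proof of (\ref{P: e}), we have $p_u(u)=q_u(u)=E(u,u)=0$. So $u$ is non-negative on $D^+(u)$ and non-positive on $D^-(u)$. If $u$ is not rigid, there is a non-zero morphism $C_f\to K_f$. The dimension vector of its image lies in both sets, and this proves (1).

If $u$ is rigid, then $\Hom_\Lambda(C_f,K_f)=0$. For a non-zero quotient $Z$ of $C_f$, formula (\ref{E: AR}) gives $u(Z)=\hom(C_f,Z)\geq1$. For a non-zero submodule $Z$ of $K_f$, it gives $u(Z)=-\hom(Z,K_f)\leq-1$. The last claim follows from $\dim_kZ\leq d|u|$.
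\end{proof}

\begin{lemma}\label{L: gap}
Let $\theta$ be a non-rigid weight, and let $(u_j)$ be a sequence of non-zero rigid lattice points with $\widehat u_j\to\widehat\theta$. Let $w_j$ be weights TF equivalent to $\theta$, and put $v_j=2w_j-u_j$. Then $p_{u_j}(v_j)+q_{u_j}(v_j)\geq1$ for all large $j$.
\end{lemma}

\begin{proof}
Choose general elements $f_j\in H(u_j)$. Let $J$ be the set of indices $j$ with $C_{f_j}\in\cT_\theta$ and $K_{f_j}\in\cF_\theta$. For $i,j\in J$, we have $\Hom_\Lambda(C_{f_i},K_{f_j})=0$. So any finite direct sum of complexes $f_j$ with $j\in J$ is presilting. By (\ref{R: facts})(1), these complexes have at most $n$ non-isomorphic indecomposable summands altogether, and the classes $u_j$ with $j\in J$ lie in a single cone of the fan. This cone is closed and does not contain $\theta$. Hence $J$ is finite.

Take $j\notin J$. If $C_{f_j}\notin\cT_\theta=\cT_{w_j}$, there is a non-zero $z\in D^+(u_j)$ with $w_j(z)\leq0$. From (\ref{L: integrality})(2), we get
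$$p_{u_j}(v_j)\geq u_j(z)-2w_j(z)\geq1.$$
Otherwise $K_{f_j}\notin\cF_\theta=\cF_{w_j}$. Then there is a non-zero $z\in D^-(u_j)$ with $w_j(z)\geq0$, and $q_{u_j}(v_j)\geq2w_j(z)-u_j(z)\geq1$.
\end{proof}

\section{Separately convex functions}

We will use repeatedly the following observation. If a convex function on a convex set is bounded above by an affine function, and the two agree at an interior point, then they agree everywhere.

\begin{proposition}\label{P: convex}
Let $h:\RR^n\times\RR^n\to[0,\infty)$ be a Lipschitz function which is convex in each variable and vanishes on the diagonal. Assume that $h(0,-)$ and $h(-,0)$ are positively homogeneous. Assume also that there is a point $a$ such that $h(a,y)=h(y,a)=0$ for all $y$ in a neighbourhood of $a$. Then $h=0$.
\end{proposition}

\begin{proof}
Put $\sigma(z)=h(0,z)$ and $\sigma'(z)=h(-z,0)$. These functions are convex and positively homogeneous.

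\medskip\noindent\emph{Step 1: We have $h(x,y)\leq\sigma(y-x)$, with equality if $x=0$ or $y=0$.}

Fix $x$ and $z$. Since $h(x,-)$ is convex and $h(x,x)=0$, the quotient $h(x,x+tz)/t$ is non-decreasing for $t>0$. Since $h$ is Lipschitz, the difference $h(x,x+tz)-h(0,tz)$ is bounded independently of $t$. So the quotient tends to $\sigma(z)$ as $t\to\infty$, and
$$h(x,x+z)\leq\sigma(z).$$
Exchanging the variables, we get $h(y-z,y)\leq\sigma'(z)$. With $x=-z$, the first inequality reads $\sigma'(z)\leq\sigma(z)$. With $y=z$, the second reads $\sigma(z)\leq\sigma'(z)$. Thus $\sigma=\sigma'$, and the claim follows.

\medskip\noindent\emph{Step 2: The function $\sigma$ is invariant under translation by $\RR a$.}

On the half-line $t\leq1$, the convex function $t\mapsto h(ta,a)$ is bounded above by $(1-t)\sigma(a)$, with equality at $t=0$. So equality holds throughout. For $t$ close to $1$ the left side vanishes, hence $\sigma(a)=0$. The same argument for $t\mapsto h(a,ta)$ gives $\sigma(-a)=0$. Now use that $\sigma$ is subadditive.

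\medskip\noindent\emph{Step 3: We have $\sigma=0$.}

Take any vector $w$ and any $\varepsilon>0$. By the preceding steps, for $t\in\RR$ and $s\leq\varepsilon$, we have
$$h(ta+sw,\,a+\varepsilon w)\leq\sigma((1-t)a+(\varepsilon-s)w)=(\varepsilon-s)\sigma(w).$$
The left side is convex in $(t,s)$, and equality holds at the interior point $(0,0)$ of this half-plane. So equality holds throughout. Put $t=1$ and $s=-\lambda$ with $\lambda>0$, and let $\varepsilon\to0$. We obtain $h(a-\lambda w,a)=\lambda\sigma(w)$. The left side vanishes for small $\lambda$, so $\sigma(w)=0$.

\medskip
From Steps 1 and 3, we get $h=0$.
\end{proof}

\section{Lattice points near a non-rigid weight}

In this section, $\Omega$ and $e$ are as in (\ref{P: e}), and $\theta\in\Omega$ is flat along $V$. We fix $\rho>0$ such that the ball $V_0=\{\eta\in V\mid|\eta-\theta|<\rho\}$ is contained in $\Omega$ and in the TF class of $\theta$. The next lemma will provide the homogeneity required in (\ref{P: convex}).

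\begin{lemma}\label{L: derivative}
Let $\theta_j\to\theta$ in $V$, and let $r_j\to0$ be positive numbers. Then, for every $y\in K_\RR$,
$$\lim_{j\to\infty}\frac{e(\theta_j,\theta_j+r_jy)}{r_j}=\lim_{t\downarrow0}\frac{e(\theta,\theta+ty)}{t}.$$
The right side is positively homogeneous in $y$. The same statements hold with the two variables of $e$ exchanged.
\end{lemma}

\begin{proof}
The function $\varphi=e(\theta,-)$ is convex, non-negative, and zero on $V_0$. So the limit $\sigma(y)$ on the right exists and is positively homogeneous, and $\varphi(\theta+ty)\geq t\sigma(y)$ for small $t>0$.

For $w\in\Omega$, the function $e(-,w)$ is linear and non-negative on $V_0$, by (\ref{P: e})(4). This implies
$$|e(\theta_j,w)-e(\theta,w)|\leq\rho^{-1}|\theta_j-\theta|\,e(\theta,w).$$
So it is enough to show that $\varphi(\theta_j+r_jy)/r_j\to\sigma(y)$.

For large $j$, the points $\theta'=2\theta_j-\theta$ and $\theta''=2\theta-\theta_j$ lie in $V_0$. We have
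$$\theta_j+r_jy=\tfrac12(\theta+2r_jy)+\tfrac12\theta'\quad\hbox{ and }\quad\theta+\tfrac12r_jy=\tfrac12(\theta_j+r_jy)+\tfrac12\theta''.$$
Since $\varphi(\theta')=\varphi(\theta'')=0$, convexity gives
$$2\,\varphi(\theta+\tfrac12r_jy)\leq\varphi(\theta_j+r_jy)\leq\tfrac12\,\varphi(\theta+2r_jy).$$
After division by $r_j$, both outer terms tend to $\sigma(y)$. The properties of $e$ used here are symmetric in the two variables, so the last claim follows too.
\end{proof}

\noindent{\bf Proof of (\ref{T: approx}).}
Suppose that the statement fails. Passing to a subsequence, we may assume that every $u_j$ is rigid and lies in $\Omega$. We may also assume that $|\theta|=1$. Put $N_j=|u_j|$, choose $w_j\in V$ closest to $u_j$, and write
$$u_j=w_j+x_j/N_j.$$
By assumption, the vectors $x_j$ are bounded, so we may assume that they converge to some $a$. The weights $\theta_j=w_j/N_j\in V$ converge to $\theta$. In particular, $w_j$ is TF equivalent to $\theta$ for large $j$.

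With $r_j=N_j^{-2}$, define
$$h_j(x,y)=e(w_j+x/N_j,\,w_j+y/N_j)=r_j^{-1}\,e(\theta_j+r_jx,\,\theta_j+r_jy).$$
On any fixed bounded set, $h_j$ is defined for large $j$. By (\ref{P: e}), it is non-negative, convex in each variable and zero on the diagonal. On that set it has Lipschitz constant $d+o(1)$ in each variable. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on bounded sets to a function $h$ on $K_\RR\times K_\RR$. This function is non-negative, Lipschitz, convex in each variable and zero on the diagonal. By (\ref{L: derivative}), the functions $h(0,-)$ and $h(-,0)$ are positively homogeneous.

From (\ref{P: e})(3) and (\ref{L: integrality})(2), we have $h_j(x_j,y)=h_j(y,x_j)=0$ whenever $|y-x_j|\leq1/d$. So $h(a,y)=h(y,a)=0$ whenever $|y-a|<1/d$. Then (\ref{P: convex}) gives $h=0$.

On the other hand, $2w_j-u_j=w_j-x_j/N_j$. So, by (\ref{P: e})(3) and (\ref{L: gap}), we have $h_j(x_j,-x_j)+h_j(-x_j,x_j)\geq1$ for large $j$. Hence $h(a,-a)+h(-a,a)\geq1$, a contradiction. \hfill$\square$

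\begin{corollary}\label{C: ray}
If $\Lambda$ is $E$-finite and $\theta$ is a non-rigid weight, then $|u|\,\dist(u,\RR\theta)\to\infty$ as $|u|\to\infty$ in $K$.
\end{corollary}

\begin{proof}
Otherwise, there are lattice points $u_j$ with $|u_j|\to\infty$ for which this product is bounded. After changing signs, we have $\widehat u_j\to\widehat\theta$. Apply (\ref{T: approx}) with $V=\RR\theta$.
\end{proof}

\begin{remark}\label{R: Kronecker}
The tameness assumption in (\ref{T: approx}) cannot be dropped. For the Kronecker quiver with three arrows, the classes $(a,-b)$ of the indecomposable preprojective modules are rigid and satisfy $a^2+b^2-3ab=1$. So they approach an isotropic line of this form, with $|u|$ times the distance bounded. The limit direction is not rigid, and the lattice points on its other side are wild.
\end{remark}

\section{TF classes and their rational hulls}

When $\dim V>1$, the approximations needed in (\ref{T: approx}) must point in a prescribed range of directions inside $V$. So Dirichlet's theorem is not sufficient. We use Khinchin's flatness theorem, see \cite{KL}: there is a constant $c_0$, depending only on $n$, such that any convex body without lattice points, in a lattice of rank at most $n$, has width less than $c_0$ with respect to some non-zero integral linear form.

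\begin{definition}\label{D: kappa}
Let $V\subseteq K_\RR$ be a subspace with rational hull $W\neq V$. A linear form $z$ on $W$ is \emph{integral} if it takes integer values on $W\cap K$. Denote by $\|z\|_W$ its operator norm, and by $\|z\|_V$ the norm of its restriction to $V$. For large real $Q$, put
$$\psi(Q)=\min\{\|z\|_V\mid z\hbox{ is integral and }0<\|z\|_W\leq Q\},$$
and define $\kappa(V)=\limsup_{Q\to\infty}Q\,\psi(Q)\in[0,\infty]$.
\end{definition}

No non-zero integral form on $W$ vanishes on $V$. So restriction embeds a free abelian group of rank $\dim W$ in the dual of $V$, and its image cannot be discrete. Thus $\psi$ is positive and non-increasing, and it tends to zero.

\begin{proposition}\label{P: kappa}
Let $\theta$ be a non-rigid weight which is flat along $V$, where $V$ has rational hull $W\neq V$. Let $\Omega$ be any open convex cone containing $\theta$.
\begin{enumerate}
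\item If $\kappa(V)>0$, then $\Omega$ contains a non-rigid lattice point.
\item If $\kappa(V)=\infty$ and $W=K_\RR$, then $\Omega$ contains a wild lattice point.
\end{enumerate}
\end{proposition}

\begin{proof}
Wild lattice points are not rigid. So, for both items, we may assume that all lattice points of $\Omega$ are tame. Assume that $|\theta|=1$, and choose $V_0$ and $\rho<1$ as in \S4. Choose $Q_j\to\infty$ such that $Q_j\psi_j\to\kappa(V)$, where $\psi_j=\psi(Q_j)$. Consider the symmetric convex bodies
$$B_j=\{v+y\mid v\in V,\ y\in W,\ |v|\leq1/\psi_j,\ |y|\leq1/Q_j\}$$
in $W$. For any non-zero integral form $z$ on $W$, the definition of $\psi$ gives
\begin{equation}\label{E: width}
\max_{b\in B_j}z(b)=\|z\|_V/\psi_j+\|z\|_W/Q_j\geq1.
\end{equation}
By the flatness theorem, every translate of $c_0B_j$ in $W$ contains a lattice point.

Put $R=2(c_0+1)/\rho$ and $N_j=R/\psi_j$, so that $N_j\to\infty$. Choose a lattice point $u_j\in N_j\theta+c_0B_j$. Then $u_j=w_j+y_j$, with
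$$w_j\in V,\qquad|w_j-N_j\theta|\leq\rho N_j/2,\qquad|y_j|\leq c_0/Q_j.$$
Passing to a subsequence, we may assume that $w_j/N_j$ converges to some $\eta\in V_0$. The weight $\eta$ lies in $\Omega$, is flat along $V$, and is non-rigid by (\ref{R: facts})(2). We have $|u_j|\to\infty$ and $\widehat u_j\to\widehat\eta$. For large $j$, we also have $|u_j|\leq2N_j$, and therefore
$$|u_j|\,\dist(u_j,V)\leq\frac{2Rc_0}{Q_j\psi_j}.$$
If $\kappa(V)>0$, the right side is bounded. By (\ref{T: approx}) applied to $\eta$, the lattice point $u_j\in\Omega$ is non-rigid for all large $j$. This proves (1).

Now assume that $\kappa(V)=\infty$ and $W=K_\RR$. We will reach a contradiction. For large $j$, the point $u_j$ is tame and non-rigid. By (\ref{L: integrality})(1), there is a non-zero $z_j\in D^+(u_j)$ with $u_j(z_j)=0$. Evaluation at $z_j$ is a non-zero integral form on $W$. So, by (\ref{E: width}), there is some $b_j\in B_j$ with $b_j(z_j)\geq1$. Put $v_j=u_j-b_j$. Then $v_j=w'_j+y'_j$, with
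$$w'_j\in V,\qquad|w'_j-N_j\theta|\leq\rho N_j/2,\qquad|y'_j|\leq(c_0+1)/Q_j.$$
In particular, $v_j\in\Omega$ for large $j$. From (\ref{P: e})(3), we get
$$e(v_j,u_j)=p_{u_j}(v_j)\geq-v_j(z_j)\geq1.$$
But $e(w'_j,w_j)=0$, by (\ref{P: e})(4). So (\ref{P: e})(2) yields
$$e(v_j,u_j)\leq d\,|u_j|\,|y'_j|+d\,|w'_j|\,|y_j|\leq\frac{4dR(c_0+1)}{Q_j\psi_j},$$
and the right side tends to zero. This contradiction proves (2).
\end{proof}

The next lemma is a standard argument with consecutive best approximations.

\begin{lemma}\label{L: hyperplane}
In the situation of (\ref{D: kappa}), assume that $V$ is the kernel of a linear form $\delta$ on $W$. Then $\kappa(V)>0$. If $\kappa(V)<\infty$, then $\delta(W\cap K)$ spans a $\QQ$-vector space of dimension at most two.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\|z\|_V$ is the distance from $z$ to the line $\RR\delta$ in the dual of $W$. The step function $\psi$ has arbitrarily large points of discontinuity. Let $Q$ be one of them, and let $\psi^-$ be the left limit of $\psi$ at $Q$. There are non-zero integral forms $z,z'$ with
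$$\|z\|_W<\|z'\|_W=Q\quad\hbox{ and }\quad\|z'\|_V=\psi(Q)<\psi^-=\|z\|_V.$$
These inequalities show that $z$ and $z'$ are not proportional.

Choose forms $y,y'$ of norm at most $\psi^-$ such that $z-y$ and $z'-y'$ are multiples of $\delta$. Then
$$z\wedge z'=z\wedge y'+y\wedge z'-y\wedge y'.$$
Since $\psi^-\leq Q$, the coordinates of $z\wedge z'$ with respect to a fixed basis of $W\cap K$ have absolute value at most $c_1Q\psi^-$, where $c_1$ depends only on this basis. They are integers and are not all zero. So $Q\psi^-\geq1/c_1$, and $\kappa(V)\geq1/c_1$.

If $\kappa(V)<\infty$, these coordinates are bounded as $Q$ varies. So the plane spanned by $z$ and $z'$ is the same for infinitely many $Q$. The lines $\RR z'$ converge to $\RR\delta$, hence $\delta$ lies in this plane. Thus $\delta$ is a real linear combination of two integral forms, and the last claim follows.
\end{proof}

\noindent{\bf Proof of (\ref{T: classes}).}
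Let $V$ be the span of $C$ and $W$ its rational hull. Choose $\theta$ in the relative interior of $C$, so that $\theta$ is flat along $V$.

(1): If $V=W$, the cone $C$ contains a lattice point, and this point is not rigid. If $V$ has codimension one in $W$, then $\kappa(V)>0$ by (\ref{L: hyperplane}), and (\ref{P: kappa})(1) provides a non-rigid lattice point. The claim on bricks follows from \cite[Theorem A]{MP2}.

(2): If $V=W$, the numbers $\delta_i$ are proportional to integers. Otherwise $W=K_\RR$. Since there are no wild lattice points, (\ref{P: kappa})(2) gives $\kappa(V)<\infty$. Now apply (\ref{L: hyperplane}). \hfill$\square$

\begin{remark}\label{R: half}
Put $s=\dim V$ and $m=\dim W$. In Khinchin's terminology, $V$ is \emph{singular} if $Q^{(m-s)/s}\psi(Q)\to0$, see \cite[Chapter V]{Ca}. If $V$ is not singular, then $\kappa(V)>0$ for $2s\geq m$, and $\kappa(V)=\infty$ for $2s>m$. So, for a non-rigid TF class with non-singular span, (\ref{P: kappa}) gives $2s<m$ if $\Lambda$ is $E$-finite. It gives $2s\leq n$ if $\Lambda$ is $E$-tame and $m=n$. The second bound resembles Katok's bound, by the genus, for the number of ergodic measures of a flow on a surface, see \cite{Ka}. That bound comes from the intersection form, whereas no bilinear form is used here.
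\end{remark}

\section{The order of vanishing of the $E$-invariant}

\noindent{\bf Proof of (\ref{T: order}).}
Clearly, (2) implies (3).

\medskip\noindent\emph{(1) implies (2).}
The fan is finite and complete. For each indecomposable two-term presilting complex $U$, let $a_U(v)\geq0$ be the coefficient of the class of $U$ in the expression of $v$ in a cone which contains it. We put $a_U(v)=0$ if $U$ is not among the generators of that cone. These finitely many functions are continuous, positively homogeneous and piecewise linear, so they have a common Lipschitz constant $L$. By (\ref{R: facts})(1), for non-zero $u,v\in K$, we have
$$E(u,v)\leq|u|\,|v|\sum_{U,U'}a_U(\widehat u)\,a_{U'}(\widehat v)\,\dim_k\Hom(U,U'[1]).$$
If a term of this sum is non-zero, then $U\oplus U'$ is not presilting, while $a_U(\widehat u)$ and $a_{U'}(\widehat v)$ are positive. This forces $a_U(\widehat v)=0$ and $a_{U'}(\widehat u)=0$. So both $a_U(\widehat u)$ and $a_{U'}(\widehat v)$ are at most $L|\widehat u-\widehat v|$, and (2) follows.

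\medskip\noindent\emph{(3) implies (1).}
Taking $v=u$, we see that $\Lambda$ is $E$-tame. So (\ref{P: e}) applies with $\Omega=K_\RR$. By homogeneity and continuity, the inequality in (3) holds for $e$ and all non-zero weights. Notice that $\alpha>1$, because $n\geq2$.

We first show that $\Lambda$ is $E$-finite. If $u$ is a non-rigid lattice point, take $z$ as in (\ref{L: integrality})(1). For $w=[\Lambda]$ and $t>0$, we have
$$e(u-tw,u)=p_u(u-tw)\geq t\,w(z)\geq t.$$
But the left side is $O(t^\alpha)$ as $t\to0$, a contradiction.

Now suppose that there is a non-rigid weight $\theta$, with $|\theta|=1$. One coordinate of $\theta$ is $\pm1$. Dirichlet's theorem, applied to the other $n-1$ coordinates, gives integers $N_j\to\infty$ and lattice points $u_j$ with
$$|u_j-N_j\theta|\leq N_j^{-1/(n-1)}.$$
All the $u_j$ are rigid. Put $v_j=2N_j\theta-u_j$. From (\ref{L: gap}) and (\ref{P: e})(3), we get $e(u_j,v_j)+e(v_j,u_j)\geq1$ for large $j$. On the other hand, $|u_j|$ and $|v_j|$ are $O(N_j)$, and $|\widehat u_j-\widehat v_j|=O(N_j^{-n/(n-1)})$. Hence
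$$e(u_j,v_j)+e(v_j,u_j)=O\big(N_j^{\,2-\alpha n/(n-1)}\big).$$
The exponent is negative, because $\alpha>2-2/n$. This contradiction shows that every weight is rigid. So $\Lambda$ is brick-finite, by \cite[(4.7)]{A}. \hfill$\square$

\begin{remark}\label{R: what remains}
By (\ref{P: e}), every $E$-tame algebra satisfies the inequality of (\ref{T: order})(3) with $\alpha=1$. So the Kronecker algebra shows that the bound $2-2/n$ cannot be lowered for $n=2$. We do not know whether it is optimal for larger $n$.

A counterexample to Demonet's conjecture would have all of the following properties.
\begin{enumerate}
\item Every non-rigid weight $\theta$ satisfies $|u|\,\dist(u,\RR\theta)\to\infty$ as $|u|\to\infty$ in $K$.
\item Every non-rigid TF class has codimension at least two in its rational hull. For $n=3$, every such class is therefore a ray spanned by a weight with $\QQ$-linearly independent coordinates.
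\item The inequality of (\ref{T: order})(3) holds for $\alpha=1$ and fails for every $\alpha>2-2/n$.
\end{enumerate}
For $n\geq3$, Dirichlet's theorem only guarantees $\dist(u,\RR\theta)=O(|u|^{-1/(n-1)})$ for infinitely many $u$, which is compatible with the first property. We have not been able to exclude this case.
\end{remark}

\end{document}
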